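\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bP}{\mathbf P}
\newcommand{\bN}{\mathbf N}
\newcommand{\bX}{\mathbf X}
\newcommand{\ba}{\mathbf a}
\newcommand{\bz}{\mathbf z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dy}[2]{|#1\rangle\langle #2|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}
\allowdisplaybreaks

\title{Minimax rates for state estimation in noisy\\ quantum homodyne tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider quantum homodyne tomography with efficiency $0<\eta\le1$, for states whose density matrix satisfies $|\rho_{j,k}|\le e^{-B(j+k)^{r/2}}$, where $B>0$ and $0<r\le2$. We determine the minimax $\mathbb L_2$ risk up to constant factors when $r=2$, when $r\le1$, and when $\eta=1$. For $r=2$ and $\eta<1$ it is of order $n^{-\omega}(\log n)^{1-\omega/2}$, where the explicit exponent $\omega$ is strictly larger than the exponents previously obtained. In the remaining case we characterize the risk up to a power of $\log n$ and compute the first two terms of its logarithm. The same rates hold for the Wigner function.
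\end{abstract}

\section{Introduction}

Homodyne tomography reconstructs the state of a light beam from randomly rotated quadratures, blurred by the losses of the detector. Aubry, Butucea and Meziani \cite{ABM} bounded the risk of two estimators over classes of states with rapidly decreasing matrix elements. We study the smallest risk that any estimator can achieve over these classes.

\subsection{Quantum states}

A state is a positive operator $\rho$ of trace one on $L^2(\R)$. Its density matrix is $\rho_{j,k}=\langle j|\rho|k\rangle$, where $|j\rangle$ is the Hermite function $h_j$. Let $\bQ,\bP$ be position and momentum, with $[\bQ,\bP]=i$. Put $\ba=(\bQ+i\bP)/\sqrt2$ and $\bN=\ba^*\ba$. The quadratures are
\[
\bX_\phi=\bQ\cos\phi+\bP\sin\phi=e^{i\phi\bN}\bQ e^{-i\phi\bN}.
\]
The characteristic function of a trace class operator $A$ is $\chi_A(\xi)=\chi_A(t,\phi)=\tr(Ae^{it\bX_\phi})$, where $\xi=(t\cos\phi,t\sin\phi)$. The Wigner function $W_A$ is defined by $\chi_A(\xi)=\int e^{i\langle\xi,\bz\rangle}W_A(\bz)\,d\bz$. Both maps extend to bijections from the Hilbert--Schmidt operators onto $L^2(\R^2)$, and
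\begin{equation}\label{iso}
\|A\|_2^2:=\sum_{j,k}|A_{j,k}|^2=\frac1{2\pi}\int|\chi_A|^2\,d\xi=2\pi\|W_A\|_2^2 .
\end{equation}
For $\bz=(q,p)$, the coherent state is $\Psi_\bz(x)=\pi^{-1/4}e^{-(x-q)^2/2+ipx}$. We recall that $|\langle j|\Psi_\bz\rangle|^2$ is the Poisson distribution with mean $|\bz|^2/2$, that $|\langle\Psi_\bz|\Psi_{\bz'}\rangle|=e^{-|\bz-\bz'|^2/4}$, and that $\int\dy{\Psi_\bz}{\Psi_\bz}\,d\bz=2\pi\,\mathrm{Id}$. See \cite{Leo} for this background.

For $B>0$ and $0<r\le2$, the class introduced in \cite{ABM} is
\[
\mathcal R(B,r)=\{\rho\text{ state}:\ |\rho_{j,k}|\le w_{j,k}\text{ for all }j,k\},\qquad w_{j,k}=e^{-B(j+k)^{r/2}}.
\]
The letter $C$, and the constants implicit in $\lesssim$ and $\asymp$, depend on $B,r,\eta$ and on auxiliary parameters already fixed. The sample size $n$ is assumed large. We write $\varphi_v$ for the centered Gaussian density of variance $v$, and $[s^m]$ for extraction of a Taylor coefficient.

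\subsection{Statistical model}

We observe $n$ independent copies of $(Y,\Phi)$, where $Y=\sqrt\eta X+\sqrt{(1-\eta)/2}\,G$. Here $\Phi$ is uniform on $[0,\pi]$, $X$ is the outcome of measuring $\bX_\Phi$ in the state $\rho$, and $G$ is an independent standard Gaussian. The efficiency $\eta\in(0,1]$ is known. Put
\[
\gamma=\frac{1-\eta}{4\eta},\qquad Z=\frac{Y}{\sqrt\eta}=X+\sqrt{2\gamma}\,G,\qquad N=\frac{\log n}{8\gamma}\quad(\text{if }\eta<1).
\]
Replacing $(Z,\Phi)$ by $(-Z,\Phi+\pi)$ with probability $1/2$ gives an equivalent experiment. We therefore take $\Phi$ uniform on $[0,2\pi]$. The conditional density of $Z$ is $p_\rho(\cdot,\phi)$, where for trace class $A$
\[
p_A(z,\phi)=\sum_{j,k}A_{j,k}e^{-i(j-k)\phi}\,\big((h_jh_k)*\varphi_{2\gamma}\big)(z),\qquad
\int e^{itz}p_A(z,\phi)\,dz=e^{-\gamma t^2}\chi_A(t,\phi).
\]
We denote the empirical mean by $\E_n$, and for $D\ge0$ we set $I(A;D)=\iint |p_A|^2/p_D\,dz\,\frac{d\phi}{2\pi}$. Our object is the minimax risk
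\[
R_n=\inf_{\hat\rho}\ \sup_{\rho\in\mathcal R(B,r)}\E\|\hat\rho-\rho\|_2^2 .
\]

The model goes back to \cite{VR}, and pattern function estimators were analysed for $\eta=1$ in \cite{AGG}. The best upper bounds on $R_n$ known to us are those of \cite{ABM}. Alquier, Meziani and Peyr\'e \cite{AMP} attained them adaptively for $\eta>1/2$, up to logarithmic factors. Other losses and procedures are treated in \cite{WX,NB,Gan}. Minimax lower bounds were proved in \cite{GA,BGA,LMP} over classes defined by the smoothness of the Wigner function alone. These bounds do not transfer to $\mathcal R(B,r)$, for which we know of no earlier lower bound.

Several of our tools come from other problems. The duality between linear estimators and two-point bounds is that of \cite{Don,PW}. The three-lines argument was used for lossy population recovery in \cite{MS,PSW}. Hermite expansions diagonalize Gaussian deconvolution in \cite{Wag}.

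\subsection{Outline of the results}

For $\eta<1$, define
\begin{equation}\label{omega}
\cosh\delta=\cosh^2B+2\gamma\sinh2B\quad(\delta>0),\qquad
\omega=\frac2\delta\artanh\Big(\frac{\tanh^2B}{\tanh\delta}\Big),
\end{equation}
\begin{equation}\label{kappa}
\kappa=\frac1{4\gamma}-\frac{\pi}{32\gamma^2}\int_0^\infty\Big(\frac{(1+y^2)^{r/2}-1}{\sinh^2(\pi y/8\gamma)}+\frac{y^r}{2\cosh^2(\pi y/8\gamma)}\Big)dy .
\end{equation}
The table compares Theorems \ref{th1}--\ref{th4} with the upper bounds of \cite{ABM}. The latter are quoted for $\eta>1/2$; the bounds given there for $\eta\le1/2$ are no better.
\begin{center}\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|l|l}
 & upper bound in \cite{ABM} & minimax risk $R_n$\\ \hline
$\eta=1$ & $(\log n)^{17/(3r)}/n$ & $\asymp(\log n)^{4/r}/n$\\
$\eta<1$, $r=2$ & $n^{-B/(B+4\gamma)}(\log n)^{C}$ & $\asymp n^{-\omega}(\log n)^{1-\omega/2}$\\
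$\eta<1$, $r\le1$ & $N^{2-r/2}e^{-2BN^{r/2}}$ & $\asymp N^{2-3r/4}e^{-2BN^{r/2}}$\\
$\eta<1$, $1<r<2$ & $e^{-2BN^{r/2}+(rB^2/(4\gamma)+o(1))N^{r-1}}$ & $=e^{-2BN^{r/2}+(rB^2\kappa+o(1))N^{r-1}}$
\end{tabular}
\end{center}
Each line is a strict improvement, since $\kappa<1/(4\gamma)$ and $\omega>B/(B+4\gamma)$. For $B=1$ and $\eta=0.8$, the exponent rises from $0.8$ to about $0.85$. As $\eta\to0$ we have $\omega\sim\log\cosh(2B)/\log(1/\eta)$, whereas $B/(B+4\gamma)\sim B\eta$. No transition occurs at $\eta=1/2$. The gain for $r=2$ comes from using the decay of the Wigner function together with its smoothness.

Section \ref{s2} collects Gaussian estimates. Section \ref{s3} constructs the estimators and states the matching lower bounds. Section \ref{s4} transfers the results to the Wigner function. The propositions are proved in the Appendix.

Two questions are left open. For $\eta<1$ and $1<r<2$ we identify $R_n$ only up to a power of $\log n$, through a variational formula. Also, our estimators use the values of $B$ and $r$, and we do not address adaptation.

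\section{Decay of the characteristic function}\label{s2}

We first bound the high-frequency energy $\mathcal T(A,M)=\frac1{2\pi}\int_{|\xi|^2>4M}|\chi_A|^2d\xi$.

\begin{proposition}\label{ptail}
Suppose that $|A_{j,k}|\le w_{j,k}$ for all $j,k$ and that $M$ is large. Then
\begin{equation}\label{tail1}
\mathcal T(A,M)\le M^C\exp\big(-2M\tanh(BM^{r/2-1})\big).
\end{equation}
If $r\le1$, then moreover
\begin{equation}\label{tail2}
\mathcal T(A,M)\lesssim M^{2-3r/4}e^{-2BM^{r/2}}.
\end{equation}
\end{proposition}

Comparison with an integral gives $\sum_{j+k\ge M}w_{j,k}^\nu\lesssim M^2e^{-\nu BM^{r/2}}$ for $\nu=1,2$. By concavity of $x^{r/2}$,
\begin{align}
w_{j,k}&\le e^{-\lambda(j+k)}&&\text{for }j+k\le M,\text{ with }\lambda=BM^{r/2-1},\label{chord}\\
w_{j,k}&\ge e^{-BM^{r/2}-\lambda(j+k-M)}&&\text{for all }j,k,\text{ with }\lambda=\tfrac r2BM^{r/2-1}.\label{tangent}
\end{align}
Put $V_\lambda=\frac12\coth\lambda$ and $V'_\lambda=\frac12\tanh\lambda$. By Mehler's formula, the kernel of $e^{-2\lambda\bN}$ is proportional to $\exp(-\frac12V'_\lambda(x+x')^2-\frac12V_\lambda(x-x')^2)$. In particular
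\begin{equation}\label{mehler}
\sum_je^{-2\lambda j}h_j(x)^2=(1-e^{-2\lambda})^{-1}\varphi_{V_\lambda}(x).
\end{equation}
We shall need three lemmata.

\begin{lemma}\label{lmeh}
For $\lambda,\mu>0$ let $\alpha=(\tanh\lambda+\tanh\mu)^{-1}$ and $\beta=(\coth\lambda+\coth\mu)^{-1}$. Let $X+X'$ and $X-X'$ be independent centered Gaussians of variances $2\alpha$ and $2\beta$. If $g$ grows at most exponentially, then
\begin{equation}\label{hs}
\sum_{j,k}e^{-2\lambda j-2\mu k}|\langle k|g(\bQ)|j\rangle|^2=\frac{\E[g(X)\overline{g(X')}]}{1-e^{-2\lambda-2\mu}}.
\end{equation}
Consequently, for $t=t_1+it_2$,
\begin{equation}\label{pt}
|\langle k|e^{it\bQ}|j\rangle|\le(1-e^{-2\lambda-2\mu})^{-1/2}\exp\big(\lambda j+\mu k-\tfrac12\beta t_1^2+\tfrac12\alpha t_2^2\big).
\end{equation}
When $\lambda=\mu$ we have $\alpha=V_\lambda$ and $\beta=V'_\lambda$.
\end{lemma}

\begin{proof}
The sum is the integral of $g(x)\overline{g(x')}$ against the product of two Mehler kernels. The choice $g=1$ gives the normalization, and $g(x)=e^{itx}$ gives \eqref{pt}.
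\end{proof}

Let $\bar D$ be the diagonal matrix with entries $w_{j,j}$, and let $\bar p=p_{\bar D}$. This function does not depend on $\phi$. It bounds the marginal density of $Z$ for every $\rho\in\mathcal R(B,r)$, because that density involves only the diagonal of $\rho$.

\begin{lemma}\label{lenv}
Let $r<2$ and $\gamma>0$. Then $\bar p(z)\gtrsim e^{-B|z|^r}$. For fixed $v,\eps>0$, also $(\bar p*\varphi_v)(z)\lesssim e^{-(1-\eps)B|z|^r}$.
\end{lemma}

\begin{proof}
We may assume $|z|$ large, and we take $M=z^2$. With $\lambda$ as in \eqref{tangent}, formula \eqref{mehler} gives
\[
\bar p(z)\ge e^{-B|z|^r+\lambda z^2}(1-e^{-2\lambda})^{-1}\varphi_{V_\lambda+2\gamma}(z)\gtrsim e^{-B|z|^r}.
\]
With $\lambda$ as in \eqref{chord}, the terms $2j\le M$ of $\bar p*\varphi_v$ sum to at most $(1-e^{-2\lambda})^{-1}\varphi_{V_\lambda+2\gamma+v}(z)=e^{-(B+o(1))|z|^r}$. The other terms sum to $O(M^2e^{-BM^{r/2}})$.
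\end{proof}

For $v>1/2$, let $\Sigma^v_\bz$ be the displaced thermal state whose Wigner function is Gaussian with mean $\bz$ and covariance $v\,\mathrm{Id}$. Then $\int\Sigma^v_\bz\,d\bz=2\pi\,\mathrm{Id}$, and $\langle j|\Sigma^v_\bz|j\rangle$ depends only on $|\bz|$. Hence
\begin{equation}\label{res}
\int_0^\infty\langle j|\Sigma_\bz^v|j\rangle\,d(|\bz|^2)=2 .
\end{equation}
Let $\Gamma_s=\Gamma^v_s$ be the analytic continuation of $\Sigma^v_{(s,0)}$ to complex $s=s_1+is_2$. Thus
\[
\Gamma_s^*=\Gamma_{\bar s},\qquad\chi_{\Gamma_s}(\xi)=e^{-v|\xi|^2/2+is\xi_1},\qquad p_{\Gamma_s}(z,\phi)=\varphi_{v+2\gamma}(z-s\cos\phi).
\]

\begin{lemma}\label{lth}
Let $1/2<v<V_\lambda$ and $\vartheta=(2v-1)/(2v+1)$. There are $\tilde v>1/2$ and $\varrho>0$, independent of $s$, such that
\[
e^{\lambda\bN}\Gamma^v_se^{\lambda\bN}=\frac{1-\vartheta}{1-\vartheta e^{2\lambda}}\ \mathcal E_\lambda(s)\ \zeta\,U\Sigma^{\tilde v}_{(\varrho s_1,0)}U,\qquad
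\mathcal E_\lambda(s)=\exp\Big(\frac{s_1^2}{2(V_\lambda-v)}+\frac{s_2^2}{2(v-V'_\lambda)}\Big),
\]
where $\zeta=\zeta(s)$ has modulus one and $U=\exp(i\varrho s_2\bQ/2\tilde v)$.
\end{lemma}

\begin{proof}
The normally ordered form of a displaced thermal state is
\[
\Gamma_s^v=(1-\vartheta)e^{-(1-\vartheta)s^2/2}\,e^{x\ba^*}\vartheta^{\bN}e^{x\ba},\qquad x=(1-\vartheta)s/\sqrt2 .
\]
Multiplying on both sides by $e^{\lambda\bN}$ changes $x$ into $xe^\lambda$, and $\vartheta^\bN$ into $\tilde\vartheta^\bN$ with $\tilde\vartheta=\vartheta e^{2\lambda}<1$. Put $\tilde v=\frac{1+\tilde\vartheta}{2(1-\tilde\vartheta)}$ and $\varrho=e^\lambda\frac{1-\vartheta}{1-\tilde\vartheta}$. Direct computation gives
\[
(1-\tilde\vartheta)\varrho^2-(1-\vartheta)=\frac1{V_\lambda-v},\qquad
\frac{\varrho^2}{\tilde v}=\frac1{V_\lambda-v}+\frac1{v-V'_\lambda}.
\]
By the first identity, $e^{\lambda\bN}\Gamma^v_se^{\lambda\bN}=\frac{1-\vartheta}{1-\tilde\vartheta}e^{s^2/(2(V_\lambda-v))}\Gamma^{\tilde v}_{\varrho s}$. The kernel of $\Gamma^{\tilde v}_{\varrho s}$ is
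\[
(2\pi\tilde v)^{-1/2}\exp\big(-(x+x'-2\varrho s)^2/8\tilde v-\tilde v(x-x')^2/2\big).
\]
So this operator equals $e^{\varrho^2s_2^2/2\tilde v}U\Gamma^{\tilde v}_{\varrho s_1}U$ up to a phase. The second identity concludes the proof.
\end{proof}

\section{Density matrix estimation}\label{s3}

\subsection{Pattern functions}

In this subsection $r=2$, $\eta<1$, $V=V_B$ and $V'=V'_B$. We construct pattern functions adapted simultaneously to the noise and to the class. Their parameters are fixed by the next lemma.

\begin{lemma}\label{lconst}
There are $v\in(1/2,V)$ and $0<c<b<\ell<a$ such that
\[
a+c=\frac1{v-V'},\quad a-c=\frac1{V-v},\quad b+c=\frac1{v+2\gamma},\quad b-c=\frac1{2V+2\gamma-v},\quad\ell+c=\frac1v .
\]
They satisfy $a/b=e^\delta$ and $a/\ell=e^{\omega\delta}$. Moreover $B/(B+4\gamma)<\omega<1$.
\end{lemma}

\begin{proof}
The equations are compatible when
\[
\frac1{v-V'}-\frac1{V-v}=\frac1{v+2\gamma}-\frac1{2V+2\gamma-v}.
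\]
At $v=1/2$ the left side equals $2$ and the right side is smaller. As $v\uparrow V$ the left side tends to $-\infty$. So a solution exists, and the ordering of $c,b,\ell,a$ is immediate.

The relation $\frac1{b-c}-\frac1{b+c}=\frac2{a-c}$ gives $b^2=ac$. Therefore
\[
\frac{V+2\gamma}{V-V'}=\frac{a+c}{2b}=\cosh\log\frac ab,\qquad
\frac{V'}V=\frac{a-\ell}{a+\ell}\cdot\frac{a-c}{a+c}=\tanh\Big(\frac12\log\frac a\ell\Big)\tanh\log\frac ab .
\]
Since $V-V'=1/\sinh2B$ and $V'/V=\tanh^2B$, these are the formulas \eqref{omega}. As $b<\ell$, we get $\omega<1$.

Let $f(y)=(v-y)-c(v-y)^2=f(0)-(1-2cv)y-cy^2$. Then $1/f$ is the logarithmic derivative of $\frac1{v-y}-c$. Since $2c(v+2\gamma)<1$, $f$ decreases on $[-2\gamma,0]$. Hence $\log(\ell/b)=\int_{-2\gamma}^0dy/f<2\gamma/f(0)$. The first two equations and $VV'=1/4$ give $4f(0)-c=2(V+V')(1-2cv)$. As $2V'(V+V')<1$, it follows that $f(y)\le f(0)(1-4y^2)$ on $[0,V']$. Hence $\log(a/\ell)=\int_0^{V'}dy/f\ge B/(2f(0))$, and $\omega/(1-\omega)>B/(4\gamma)$.
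\end{proof}

Let $H_m$ be the orthonormal Hermite polynomials for the standard Gaussian law, so that $\sum_mH_m(x)s^m/\sqrt{m!}=e^{sx-s^2/2}$. For $y<1/c$ define
\[
g^y_m(x)=\E\big[H_m(G)\,e^{i\sqrt c\,Gx+ycG^2/2}\big],\qquad e_m(t)=e^{-vt^2/2}H_m(t/\sqrt c).
\]
The $g_m^y$ are bounded. Our pattern functions are the $g_m^{v+2\gamma}$, which satisfy $g_m^{v+2\gamma}*\varphi_{2\gamma}=g_m^v$. For $\rho\in\mathcal R(B,2)$, write
\[
\tr\big(\rho\,g_m^v(\bX_\phi)\big)=\sum_{d\in\mathbb Z}\theta_{m,d}e^{-id\phi},\qquad
\theta_{m,d}=\sum_{j-k=d}\rho_{j,k}\langle k|g_m^v(\bQ)|j\rangle .
\]

\begin{lemma}\label{lpat}
Let $m'=m+m_0$, where $m_0$ is a large constant. Uniformly in $m$ and $\rho\in\mathcal R(B,2)$,
\[
\int_0^\infty e_m(t)^2\,t\,dt\lesssim\Big(\frac\ell c\Big)^m,\qquad
\E|g_m^{v+2\gamma}(Z)|^2\lesssim\Big(\frac cb\Big)^m,\qquad
\sum_de^{2|d|/\sqrt{m'}}|\theta_{m,d}|^2\lesssim m'\Big(\frac ca\Big)^m .
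\]
\end{lemma}

\begin{proof}
Evaluating the homogeneous part of degree $2m$ at $s=e^{i\theta}$, $s'=e^{-i\theta}$ shows that
\begin{equation}\label{coef}
m!\,[s^ms'^m]\exp\frac{x(s+s')^2+x'(s-s')^2}4=\int_0^{2\pi}(x\cos^2\theta-x'\sin^2\theta)^m\frac{d\theta}{2\pi}.
\end{equation}
By the generating function, $\int e^{-v't^2}H_m(t/\sqrt c)^2dt$ equals $\sqrt{\pi/v'}$ times \eqref{coef}, with $x=\frac1{v'c}-1$ and $x'=-1$. Take $v'=v-1/m'$. Then $x=\ell/c+O(1/m')$, and $\ell/c>1$, so the integral is $O((\ell/c)^m/\sqrt{m'})$. The inequality $t\le\sqrt{m'}e^{t^2/m'}$ gives the first bound.

Next let $X\pm X'$ be independent centered Gaussians of variances $2\alpha,2\beta\ge0$. Let $G,G'$ be independent standard Gaussians and $G_\pm=(G\pm G')/\sqrt2$. Then
\[
\E\big[g^y_m(X)\overline{g^y_m(X')}\big]=\E\big[H_m(G)H_m(G')\,e^{(\mu G_+^2+\mu'G_-^2)/2}\big],\qquad\mu=c(y-\beta),\quad\mu'=c(y-\alpha).
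\]
By the generating function, this is $((1-\mu)(1-\mu'))^{-1/2}$ times \eqref{coef}, with $x=\mu/(1-\mu)$ and $x'=\mu'/(1-\mu')$.

By \eqref{mehler}, the density of $Z$ is at most $C\varphi_{V+2\gamma}$. Take $y=v+2\gamma$, $\beta=0$ and $\alpha=2V+4\gamma$. Lemma \ref{lconst} gives $x=-x'=c/b$, which proves the second bound.

Finally, the Cauchy--Schwarz inequality gives
\[
|\theta_{m,d}|^2\lesssim m'\sum_{j-k=d}e^{-2(B-1/m')(j+k)}|\langle k|g_m^v(\bQ)|j\rangle|^2 .
\]
Multiply by $e^{\pm2d/\sqrt{m'}}$ and sum over $d$. Apply \eqref{hs} with the two exponents $B-1/m'\mp1/\sqrt{m'}$ and $B-1/m'\pm1/\sqrt{m'}$. The terms of order $1/\sqrt{m'}$ cancel in $\alpha$ and $\beta$, so $\alpha=V+O(1/m')$ and $\beta=V'+O(1/m')$. With $y=v$, Lemma \ref{lconst} shows that $x$ and $-x'$ both equal $c/a+O(1/m')$. This proves the third bound.
\end{proof}

\subsection{Estimation procedures}

For $r=2$ and $\eta<1$, let $K=\lfloor\delta^{-1}\log(n\sqrt{\log n})\rfloor$ and $d_m=\delta(K+1-m)\sqrt K$. Define the operator $\hat\rho^{\,\mathrm H}$ by
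\[
\chi_{\hat\rho^{\,\mathrm H}}(t,\phi)=\sum_{m\le K}\ \sum_{|d|\le d_m}\hat\theta_{m,d}\,e^{-id\phi}e_m(t)\quad(t>0),\qquad
\hat\theta_{m,d}=\E_n\big[g_m^{v+2\gamma}(Z)e^{id\Phi}\big].
\]

\begin{proposition}\label{pH}
Uniformly over $\mathcal R(B,2)$, $\ \E\|\hat\rho^{\,\mathrm H}-\rho\|_2^2\lesssim K(\ell/a)^K+n^{-1}\sqrt K(\ell/b)^K$.
\end{proposition}

For $\eta=1$ or $r\le1$, the band-limited pattern functions of \cite{ABM} suffice, once they are analysed more sharply. Let $\Pi$ be the projection onto the span of $\{|j\rangle:j<2M\}$, and put
\[
\hat\rho^M=\E_n\big[\Pi\,\mathcal K_M(\bX_\Phi-Z)\,\Pi\big],\qquad
\mathcal K_M(x)=\frac12\int_{t^2\le4M}|t|e^{\gamma t^2-itx}dt .
\]

\begin{proposition}\label{pK}
For $M\ge1$ and $\rho\in\mathcal R(B,r)$,
\[
\E\|\hat\rho^M-\rho\|_2^2\le\mathcal T(\rho,M)+CM^2e^{-2B(2M)^{r/2}}+CM^2e^{8\gamma M}/n .
\]
\end{proposition}

In the remaining case we obtain a linear estimator by duality, from the quadratic problem
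\[
\Omega_n=\sup\{\|A\|_2^2:\ \|A\|_*\le1\},\qquad\|A\|_*^2=\sum_{j,k}|A_{j,k}/w_{j,k}|^2+nI(A;\bar D).
\]

\begin{proposition}\label{pV}
For $\eta<1$ we have $\Omega_n\lesssim R_n+n^{-1}$ and $R_n\lesssim(\log n)^{6/r}\Omega_n+n^{-2}$.
\end{proposition}

\begin{proposition}\label{pO}
If $\eta<1$ and $1<r<2$, then $\log\Omega_n=-2BN^{r/2}+(rB^2\kappa+o(1))N^{r-1}$.
\end{proposition}

All these estimators may be projected onto the closed convex set $\mathcal R(B,r)$. This makes them physical states and does not increase the loss.

\subsection{Lower bounds and rates of convergence}

\begin{proposition}\label{pL1}
If $\eta=1$, then $R_n\gtrsim(\log n)^{4/r}/n$.
\end{proposition}

\begin{proposition}\label{pL2}
If $\eta<1$ and $r=2$, then $R_n\gtrsim K(\ell/a)^K$.
\end{proposition}

\begin{proposition}\label{pL3}
If $\eta<1$ and $r\le1$, then $R_n\gtrsim N^{2-3r/4}e^{-2BN^{r/2}}$.
\end{proposition}

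We can now give the rates, for every $B>0$.

\begin{theorem}\label{th1}
When $\eta=1$ and $0<r\le2$, $\ R_n\asymp(\log n)^{4/r}/n$.
\end{theorem}

\begin{proof}
Take $M=C(\log n)^{2/r}$ with $C$ large in Proposition \ref{pK}. Since $M\tanh(BM^{r/2-1})\ge M^{r/2}\tanh B$, the two bias terms are $O(1/n)$ by \eqref{tail1}. The variance is $O(M^2/n)$. Proposition \ref{pL1} gives the converse.
\end{proof}

\begin{theorem}\label{th2}
When $0<\eta<1$ and $r=2$,
\[
R_n\asymp n^{-\omega}(\log n)^{1-\omega/2},
\]
where $\omega>B/(B+4\gamma)$ is given by \eqref{omega}. The estimator $\hat\rho^{\,\mathrm H}$ attains this rate.
\end{theorem}

\begin{proof}
By Lemma \ref{lconst}, $(a/b)^K\asymp n\sqrt K$ and $(\ell/a)^K\asymp(n\sqrt K)^{-\omega}$. So both terms in Proposition \ref{pH}, and the lower bound of Proposition \ref{pL2}, have the stated order.
\end{proof}

\begin{theorem}\label{th3}
When $0<\eta<1$ and $0<r\le1$, $\ R_n\asymp N^{2-3r/4}e^{-2BN^{r/2}}$.
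\end{theorem}

\begin{proof}
Take $M=N-(B/\gamma)\sqrt N$ in Proposition \ref{pK}. Then $e^{8\gamma M}/n\le e^{-8BN^{r/2}}$ and $M^{r/2}=N^{r/2}+O(1)$. Apply \eqref{tail2} and Proposition \ref{pL3}.
\end{proof}

\begin{theorem}\label{th4}
When $0<\eta<1$ and $1<r<2$, we have $\Omega_n\lesssim R_n\lesssim(\log n)^{6/r}\Omega_n$. With $\kappa$ given by \eqref{kappa},
\[
\log R_n=-2BN^{r/2}+(rB^2\kappa+o(1))N^{r-1}.
\]
\end{theorem}

\begin{proof}
Proposition \ref{pO} gives $n\Omega_n\to\infty$. The additive terms in Proposition \ref{pV} are therefore negligible.
\end{proof}

\section{Wigner function estimation}\label{s4}

By \eqref{iso}, the map $A\mapsto\sqrt{2\pi}\,W_A$ is an isometry onto $L^2(\R^2)$. Estimators of $\rho$ and of $W_\rho$ thus correspond one to one, with proportional losses.

\begin{corollary}
The minimax $\mathbb L_2$ risk for estimating $W_\rho$ over $\mathcal R(B,r)$ equals $R_n/2\pi$. It therefore obeys Theorems \ref{th1}--\ref{th4}.
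\end{corollary}

For $r=2$ and $\eta<1$, the inverse Fourier transform of $\chi_{\hat\rho^{\,\mathrm H}}$ is rate optimal. The bound for the truncated kernel estimator in \cite[Theorem 4]{ABM} has exponent $\beta/(\beta+4\gamma)$ with $\beta=B/(1+\sqrt B)^2$, which is smaller than $\omega$. This is compatible with the lower bound of \cite{LMP}, whose class imposes no decay in phase space.

\section{Appendix}

We use the lemmas of Le Cam and Assouad in the following form \cite[Chapter 2]{Tsy}. Let $(\rho_\epsilon)_{\epsilon\in\{-1,1\}^J}$ belong to $\mathcal R(B,r)$. Suppose that $\|\rho_\epsilon-\rho_{\epsilon'}\|_2^2\ge\sigma^2|\epsilon-\epsilon'|^2$, and that $I(\rho_\epsilon-\rho_{\epsilon'};\rho_\epsilon)\lesssim1/n$ whenever $\epsilon,\epsilon'$ differ in one coordinate. Then $R_n\gtrsim J\sigma^2$. The case $J=1$ gives the following criterion.

\begin{lemma}\label{ltwo}
Suppose that $-D\le\Delta\le D$, that $|D_{j,k}|+|\Delta_{j,k}|\lesssim w_{j,k}$, and that $I(\Delta;D)\lesssim1/n$. Then $\|\Delta\|_2^2\lesssim R_n+1/n$.
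\end{lemma}

\begin{proof}
We have $|\tr\Delta|^2\le I(\Delta;D)\tr D\lesssim1/n$. Put $\Delta'=\Delta-(\tr\Delta)\dy00$ and
\[
\rho_\pm=\eps(2D\pm\Delta')+(1-2\eps\tr D)\dy00 .
\]
For a small constant $\eps$, these operators have trace one and satisfy $\rho_\pm\ge\eps D+\frac12\dy00$. They belong to $\mathcal R(B,r)$, since the constraint at $(0,0)$ holds for every state. Also $I(\rho_+-\rho_-;\rho_\pm)\lesssim1/n$. Hence $R_n\gtrsim\|\Delta'\|_2^2$.
\end{proof}

\subsection{Proof of Proposition \ref{ptail}}

Let $\lambda=BM^{r/2-1}$. The entries with $j+k>M$ have squared norm $O(M^2e^{-2\lambda M})$. By \eqref{chord} and \eqref{pt}, the other entries contribute at most $M^Ce^{-|\xi|^2\tanh(\lambda)/4}$ to $|\chi_A(\xi)|$. This proves \eqref{tail1}.

Now let $r\le1$ and $L=M^{1-r/2}$. To each entry attach
\[
\theta=\frac{\min(|j-k|,M)}{2M},\qquad g=M+M\theta^2-(j+k).
\]
First consider the entries with $g\le L$. On a diagonal $j-k=d$ with $|d|\le M$, they satisfy $j+k\ge M-L+d^2/4M$. Their squared norm is thus $O(Le^{-2BM^{r/2}}e^{-d^2/(CML)})$. Summing over $d$ gives $O(L^{3/2}M^{1/2}e^{-2BM^{r/2}})$, which is the right side of \eqref{tail2}. Those with $|d|>M$ have $j+k\ge5M/4-L$ and are negligible.

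There remain $O(M^2)$ entries with $g>L$. By symmetry assume $j\ge k$. Apply \eqref{pt} with exponents $\lambda(1-\theta)$ and $\lambda(1+\theta)$, where now $\lambda=M^{-1/3}$. From $\coth x\le1/x+x/3$ we get $\beta\ge\frac\lambda2(1-\theta^2-\lambda^2)$. The exponent in \eqref{pt} at $t^2=4M$ is then at most
\[
\lambda(j+k-2M\theta^2)-\lambda M(1-\theta^2)+1=1-\lambda g .
\]
So $\mathcal T(\dy jk,M)^{1/2}\le M^Ce^{-\lambda g}$. By \eqref{chord}, $w_{j,k}\le e^{-BM^{r/2}+Bg/L}$. Since $L\ge\sqrt M$, these entries contribute at most $M^C\exp(-BM^{r/2}-M^{1/6}/2)$ to $\mathcal T(A,M)^{1/2}$, which is negligible. \qed

\subsection{Proof of Proposition \ref{pH}}

By \eqref{pt}, $|\chi_\rho(t,\phi)|\lesssim e^{-V'_\lambda t^2/2}$ for each $\lambda<B$. As $v-V'<1/(2c)$, the function $e^{vt^2/2}\chi_\rho(t,\phi)$ belongs to $L^2(\varphi_c(t)dt)$. Its coefficient on $H_m(t/\sqrt c)$ is $\tr(\rho\,g^v_m(\bX_\phi))$. Therefore $\chi_\rho=\sum_{m,d}\theta_{m,d}e^{-id\phi}e_m(t)$. By Lemma \ref{lpat}, the series in $m$ also converges absolutely in $L^2(\R^2)$.

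The estimators $\hat\theta_{m,d}$ are unbiased. Set $\hat\theta_{m,d}=0$ for the discarded indices. Minkowski's inequality, \eqref{iso} and Lemma \ref{lpat} give
\[
\big(\E\|\hat\rho^{\,\mathrm H}-\rho\|_2^2\big)^{1/2}\lesssim\sum_mS_m^{1/2},\qquad S_m=(\ell/c)^m\sum_d\E|\hat\theta_{m,d}-\theta_{m,d}|^2 .
\]
For $m>K$ we have $S_m\lesssim m(\ell/a)^m$. For $m\le K$ we have $e^{-2d_m/\sqrt{m'}}\le(b/a)^{K-m}$, and so
\[
S_m\lesssim\frac{d_m}n\Big(\frac\ell b\Big)^m+K\Big(\frac\ell a\Big)^m\Big(\frac ba\Big)^{K-m}
\lesssim(K+1-m)\Big(\frac b\ell\Big)^{K-m}\Big[\frac{\sqrt K}n\Big(\frac\ell b\Big)^K+K\Big(\frac\ell a\Big)^K\Big].
\]
These bounds decrease geometrically away from $m=K$, which proves the claim. \qed

\subsection{Proof of Proposition \ref{pK}}

Let $\rho'$ have characteristic function $\chi_\rho\mathbf 1_{|\xi|^2\le4M}$. The inversion formula $A=\frac1{2\pi}\int\chi_A(\xi)e^{-it\bX_\phi}d\xi$ gives $\E\hat\rho^M=\Pi\rho'\Pi$. By orthogonality, the squared bias is at most $\mathcal T(\rho,M)+\sum_{j+k\ge2M}w_{j,k}^2$.

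Formula \eqref{mehler} with $\lambda=1/M$ yields $\sum_{j<2M}h_j^2\lesssim\sqrt M$. Since $\Pi$ commutes with $e^{i\phi\bN}$, for all $z$ and $\phi$
\[
\|\Pi\,\mathcal K_M(\bX_\phi-z)\Pi\|_2^2\le\sum_{j<2M}\int\mathcal K_M(x-z)^2h_j(x)^2dx\lesssim\sqrt M\,\|\mathcal K_M\|_2^2\lesssim M^2e^{8\gamma M}.
\]
This bounds $n$ times the variance. \qed

\subsection{Proof of Proposition \ref{pV}}

If $A$ is supported on the diagonal $j-k=d$, then $p_A(z,\phi)=e^{-id\phi}p_A(z,0)$. Distinct diagonals are thus orthogonal for both $\|\cdot\|_2$ and $\|\cdot\|_*$. So the supremum defining $\Omega_n$ may be restricted to matrices supported on one diagonal. Note also that $w_{j,k}^2\le w_{j,j}w_{k,k}$, by concavity.

Choose such an $A$ with $\|A\|_*\le1$ and $\|A\|_2^2\ge\Omega_n/2$. If $d\ne0$, put $\Delta=A+A^*$. If $d=0$, let $\Delta$ be the real or the imaginary part of $A$, whichever is larger. The matrix $\bar D^{-1/2}\Delta\bar D^{-1/2}$ has at most two nonzero entries in each row, of modulus at most one. Lemma \ref{ltwo} with $D=2\bar D$ gives the first inequality.

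For the second, take $J\asymp(\log n)^{2/r}$ such that $\sum_{j+k\ge J}w_{j,k}\le1/n$. Fix $j,k$ with $j+k<J$ and put $d=j-k$. On the $d$-th diagonal, the functional $A\mapsto A_{j,k}$ has norm at most $\sqrt{\Omega_n}$ for $\|\cdot\|_*$. By the Hahn--Banach and Riesz theorems, there are coefficients $x_{j',k'}$ and a function $f$ such that
\[
A_{j,k}=\sum_{j'-k'=d}x_{j',k'}\frac{A_{j',k'}}{w_{j',k'}}+\int f(z)p_A(z,0)\,dz,\qquad
\sum|x_{j',k'}|^2+\frac1n\int|f|^2\bar p\le\Omega_n .
\]
Set $\hat\rho_{j,k}=\E_n[f(Z)e^{id\Phi}]$. Its variance is at most $\Omega_n$.

Split the $d$-th diagonal of $\rho$ as $A+A'$, where $A$ contains the entries with $j'+k'<J$. The displayed identity shows that $A$ produces a bias of at most $\sqrt{J\Omega_n}$. Next,
\[
w_{j',k'}|h_{j'}h_{k'}|\le\tfrac12(w_{j',j'}h_{j'}^2+w_{k',k'}h_{k'}^2),
\]
so $|p_{A'}|\le\bar p$. Thus $\int|p_{A'}|^2/\bar p\le\int|p_{A'}|\le1/n$, and $|\int fp_{A'}|\le\sqrt{\Omega_n}$. Estimating all entries with $j+k\ge J$ by zero gives total risk $O(J^3\Omega_n+n^{-2})$. \qed

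\subsection{Proof of Proposition \ref{pO}}

Put $h=4\gamma$ and $\Lambda=BN^{r/2}$, so that $\sqrt n=e^{hN}$. Let $\mathcal U(X,Y)$ be the Poisson integral in the strip $0<X<h$ with boundary values
\[
\mathcal U(0,Y)=-(1+Y^2)^{r/2},\qquad\mathcal U(h,Y)=-|Y|^r/2 .
\]
It is nonpositive, even in $Y$, and of polynomial growth. Since $r>1$, it is $C^1$ up to the boundary. The Poisson kernels are $\sin(\pi X/h)/[2h(\cosh(\pi Y/h)\mp\cos(\pi X/h))]$. Applying them to $\mathcal U+1$ and differentiating gives $\partial_X\mathcal U(0,0)=\kappa$.

For a frequency $T\ge0$, write $M_0=T^2/4=N+\theta\Lambda$ and $\Lambda_0=BM_0^{r/2}$. For bounded $\theta$,
\begin{equation}\label{L0}
\Lambda_0=\Lambda+\big(\tfrac r2B^2\theta+o(1)\big)N^{r-1}.
\end{equation}
Throughout, $M=M_0+x^2$ and $\eps>0$ is fixed.

\subparagraph{Upper bound.}
Let $A$ be supported on one diagonal, with $\|A\|_*\le1$, and put $\chi(t)=\chi_A(t,0)$. Then $|\chi_A(\xi)|=|\chi(|\xi|)|$ and $|A_{j,k}|\le w_{j,k}$. By \eqref{tail1}, the frequencies with $\theta\ge-\kappa-\eps$ contribute at most
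\[
\exp\big(-2\Lambda+(rB^2(\kappa+\eps)+o(1))N^{r-1}\big)
\]
to $\|A\|_2^2$. For $\theta\le-2/h$ we have $|\chi(T)|\le e^{\gamma T^2}\int|p_A|\,dz\lesssim e^{h\theta\Lambda}\le e^{-2\Lambda}$. It therefore suffices to prove that for every $C_1$ and all large $n$,
\begin{equation}\label{goal}
|\chi(T)|\le\exp(-\Lambda-C_1N^{r-1})\qquad\text{when }-2/h\le\theta\le-\kappa-\eps .
\end{equation}

Let $C_2$ be large, $y_0=C_2N^{(r-1)/2}$ and $v=1+2\gamma+C_2^2$. Consider the entire function
\[
\Theta(\zeta)=\int\chi(t)\,e^{-v(t-T)^2/2-i(t-T)\zeta}\,dt .
\]
It is bounded on horizontal strips, and $2\pi\chi(T)=\int_\R\Theta(x)\,dx$. We bound it on two lines. Below, $\eps'>0$ is arbitrary and $n$ is large.

Substituting $\chi(t)=e^{\gamma t^2}\int e^{itz}p_A(z,0)\,dz$ gives
\[
\Theta(x-2i\gamma T)=2\pi e^{\gamma T^2}\int p_A(z,0)e^{iTz}\varphi_{v-2\gamma}(z-x)\,dz .
\]
By Cauchy--Schwarz and Lemma \ref{lenv},
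\begin{equation}\label{line1}
\log|\Theta(x-2i\gamma T)|\le h\theta\Lambda-(1-\eps')B|x|^r/2+O(1).
\end{equation}

Now let $0\le y\le y_0$ and $\lambda=BM^{r/2-1}$. The entries with $j+k>M$ contribute at most $M^C\exp(-BM^{r/2}+y^2/2v)$ to $|\Theta(x+iy)|$. For the others, use \eqref{chord} and \eqref{pt}, and move the $t$-contour to $t_2=-x/(V_\lambda+v)$. They contribute at most
\[
M^C\exp\Big(-\frac{x^2}{2(V_\lambda+v)}-\frac{V'_\lambda T^2}2+\frac{(y-V'_\lambda T)^2}{2v}\Big).
\]
The exponent is at most $-BM^{r/2}+O(v\lambda^2x^2+\lambda^3T^2)+(y^2+\lambda^2M_0)/v$. Here $\lambda x^2\le\frac2r(BM^{r/2}-\Lambda_0)$ by concavity, $\lambda\to0$, and $\lambda^3T^2=o(N^{r-1})$. Hence
\begin{equation}\label{line2}
\log|\Theta(x+iy)|\le-\Lambda_0-(1-\eps')(BM^{r/2}-\Lambda_0)+C_3N^{r-1},
\end{equation}
where $C_3$ does not depend on $C_2$.

Put $\varrho=(y_0+2\gamma T)/h\sim\sqrt N$, $X=(y_0-y)/\varrho$ and $Y=x/\varrho$. By \eqref{line1} and \eqref{line2}, applied with a smaller $\eps'$, the inequality
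\[
\log|\Theta(x+iy)|+\Lambda_0-C_3N^{r-1}\le\Lambda\big[(1-\eps')(\mathcal U(X,Y)+1)+(\theta+2\eps'/h)X\big]
\]
holds on the lines $X=0$ and $X=h$. By the Phragm\'en--Lindel\"of principle it holds between them.

The real axis $y=0$ is the line $X=X_0=y_0/\varrho$. We have $X_0\to0$ and $\Lambda X_0\sim BC_2N^{r-1}$. For a small constant $Y_0$ and $|Y|\le Y_0$, the $C^1$ regularity gives $\mathcal U(X_0,Y)+1\le(\kappa+\eps')X_0$. Taking $\eps'$ small and using $\theta\le-\kappa-\eps$, we obtain
\[
\log|\Theta(x)|\le-\Lambda_0+(C_3-\eps BC_2/3)N^{r-1}\qquad(|x|\le Y_0\varrho).
\]
By \eqref{line2} with $y=0$, the integral of $|\Theta|$ over $|x|>Y_0\varrho$ is at most $e^{-(1+1/C)\Lambda}$. In view of \eqref{L0}, choosing $C_2$ large proves \eqref{goal}.

\subparagraph{Lower bound.}
Fix a large $v$ and take $\theta=-\kappa+\eps(h+1/h)$. Let $g$ be holomorphic in the strip, with
\[
\operatorname{Re}g(X+iY)=\mathcal U(X,Y)-\kappa X+\eps(X^2-Y^2),\qquad g(0)=-1 .
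\]
Then $g'(0)=0$. Define
\[
F(s)=\exp\Big(\frac{vT^2}2-iTs+\Lambda_0\,g\Big(\frac{i(s+ivT)}{\sqrt{M_0}}\Big)\Big),\qquad A=\int F(s)\Gamma^v_s\,ds .
\]
The integral may be taken along any horizontal line with $-(v+2\gamma)T\le s_2\le-vT$, since $F$ has Gaussian decay there. Write $x=s_1$ and $Y=x/\sqrt{M_0}$.

On the line $s_2=-(v+2\gamma)T$, Lemma \ref{lenv} gives
\[
I(\Gamma_s;\bar D)\lesssim\exp\big((v+2\gamma)T^2+(1+\eps)\Lambda_0|Y|^r\big).
\]
Minkowski's inequality and $|Y|^r\le1+Y^2$ then yield
\[
\sqrt{nI(A;\bar D)}\lesssim\sqrt N\exp\big(-h\theta\Lambda+\Lambda_0(-\kappa h+\eps h^2+\eps/2)\big)=e^{-(\eps/2+o(1))\Lambda}.
\]

On the line $s_2=-vT$ we have $|F|=\exp(-vT^2/2-BM^{r/2}-\eps\Lambda_0Y^2)$. Apply Lemma \ref{lth} with $\lambda=\frac r2BM^{r/2-1}+1/M$, which is at most $\Lambda_0/M_0=o(1)$. It gives $|(\Gamma_s)_{j,k}|\le2e^{-\lambda(j+k)}\mathcal E_\lambda(s)$. Moreover
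\[
-vT^2/2+\log\mathcal E_\lambda(s)\le\lambda M+4v\lambda^2x^2+\lambda^2M_0/v .
\]
Together with \eqref{tangent}, this yields
\[
|F(s)(\Gamma_s)_{j,k}|\lesssim w_{j,k}\exp\Big(-\frac{j+k}M-\frac\eps2\Lambda_0Y^2+\frac{\Lambda_0^2}{vM_0}\Big).
\]
Take the $\ell^2$ norm of the quotient by $w_{j,k}$ and integrate in $x$. We get $\|A\|_*\le\exp(2B^2N^{r-1}/v)$.

Finally, put $\xi_0=(T,0)$ and $f(x)=\exp(\Lambda_0g(ix/\sqrt{M_0}))$. Integration on the same line gives
\[
\chi_A(\xi)=e^{-v|\xi-\xi_0|^2/2}\int f(x)e^{ix(\xi_1-T)}dx .
\]
The integral of $\chi_A$ against $e^{-|\xi-\xi_0|^2/2}$ is thus a positive constant times $\int f\varphi_{v+1}$. We have $|f|\le e^{-\Lambda_0}$. Also $e^{\Lambda_0}f(x)\to1$ for each $x$, because $g'(0)=0$ and $\Lambda_0/M_0\to0$. Dominated convergence gives $\|A\|_2\gtrsim e^{-\Lambda_0}$.

Hence $\log\Omega_n\ge-2\Lambda_0-4B^2N^{r-1}/v-O(1)$. Use \eqref{L0}, and let $v\to\infty$ and $\eps\to0$. \qed

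\subsection{Proof of Proposition \ref{pL1}}

Let $S=\eps(\log n)^{1/r}$ with $\eps$ small, let $\tau=\sqrt{S/n}$, and let $A$ be a large constant. Consider the triples $\iota=(u,u',\theta)$ with $u,u'\in A\mathbb Z\cap[S,2S]$ and $\theta\in(A/S)\mathbb Z\cap[0,1]$. Their number is $J\asymp S^3$. Put
\[
\bz_\iota=u(\cos\theta,\sin\theta),\qquad\bz'_\iota=-u'(\cos\theta,\sin\theta),\qquad
\Delta_\iota=\dy{\Psi_{\bz_\iota}}{\Psi_{\bz'_\iota}}+\dy{\Psi_{\bz'_\iota}}{\Psi_{\bz_\iota}} .
\]
For $\epsilon\in\{-1,1\}^J$ define
\[
\rho_\epsilon=\tau\sum_\iota\dy{\Psi_{\bz_\iota}+\epsilon_\iota\Psi_{\bz'_\iota}}{\Psi_{\bz_\iota}+\epsilon_\iota\Psi_{\bz'_\iota}}+x_\epsilon\dy00,
\]
where $x_\epsilon$ makes the trace one. Since $\tau J\to0$, we have $x_\epsilon\ge1/2$.

Let $\lambda=BS^{r-2}$. The Poisson generating function gives $|\langle j|\Psi_\bz\rangle|\le e^{-\lambda j+CS^r}$ for $|\bz|\le2S$. Also $B(j+k)^{r/2}\le BS^r+\lambda(j+k)$. So $|(\rho_\epsilon)_{j,k}|\le4\tau Je^{CS^r}w_{j,k}$ for $(j,k)\ne(0,0)$. Thus $\rho_\epsilon\in\mathcal R(B,r)$ if $\eps$ is small.

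We have
\[
\rho_\epsilon-\rho_{\epsilon'}=\tau\sum_\iota(\epsilon_\iota-\epsilon'_\iota)\big(\Delta_\iota-(\tr\Delta_\iota)\dy00\big),\qquad|\tr\Delta_\iota|\le2e^{-S^2}.
\]
The points $(\bz_\iota,\bz'_\iota)$ and $(\bz'_\iota,\bz_\iota)$ of $\R^4$ are $A/2$-separated. The Gram matrix of the corresponding rank-one operators has entries of modulus $e^{-\mathrm{dist}^2/4}$. For large $A$ its smallest eigenvalue is therefore at least $1/2$. Hence $\|\rho_\epsilon-\rho_{\epsilon'}\|_2\gtrsim\tau|\epsilon-\epsilon'|$.

For $\eta=1$, the squared modulus of $p_{\dy{\Psi_{\bz_\iota}}{\Psi_{\bz'_\iota}}}$ is the product of two Gaussian densities of variance $1/2$. Their means are $u\cos(\phi-\theta)$ and $-u'\cos(\phi-\theta)$. Consequently
\[
I(\Delta_\iota;\dy00)\le4\int_0^{2\pi}e^{-2uu'\cos^2(\phi-\theta)}\frac{d\phi}{2\pi}\lesssim\frac1S .
\]
For neighbouring $\epsilon,\epsilon'$ this gives $I(\rho_\epsilon-\rho_{\epsilon'};\rho_\epsilon)\lesssim\tau^2/S=1/n$. Assouad's lemma yields $R_n\gtrsim J\tau^2\asymp S^4/n$. \qed

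\subsection{Proof of Proposition \ref{pL2}}

With the constants of Lemma \ref{lconst}, define
\[
F(s)=\Big(1-\frac{a^2s^4}{K^2}\Big)\Big(1-\frac{b^2s^4}{K^2}\Big)e^{cs^2/2},\qquad
\tau=K\Big(\frac K{ea}\Big)^{K/2},\qquad\Delta=\tau\,[s^K]\,F(s)\Gamma^v_s .
\]
The operator $\Delta$ is selfadjoint. We express it by Cauchy's formula on three different circles $s=|s|e^{i\theta}$. On the circles $|s|^2=K/a$ and $|s|^2=K/b$, the polynomial factors ensure that $|F(s)|\lesssim|\sin2\theta|\,|e^{cs^2/2}|$.

\subparagraph{Positivity.}
Take $|s|^2=K/a$. Lemma \ref{lconst} gives $|e^{cs^2/2}|\mathcal E_B(s)=e^{a|s|^2/2}$. Therefore
\[
\tau|s|^{-K}|F(s)|\mathcal E_B(s)\lesssim K|\sin2\theta| .
\]
For $\Sigma\ge0$, $U$ unitary and $|\zeta|=1$, expanding $(U\pm\bar\zeta U^*)\Sigma(U\pm\bar\zeta U^*)^*\ge0$ shows that
\[
\pm(\zeta U\Sigma U+\bar\zeta U^*\Sigma U^*)\le U\Sigma U^*+U^*\Sigma U .
\]
By Lemma \ref{lth} with $\lambda=B$, it follows that $-D_1\le\Delta\le D_1$, where
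\[
e^{B\bN}D_1e^{B\bN}=CK\int_0^{2\pi}|\sin2\theta|\,\Sigma^{\tilde v}_{\bz(\theta)}\,d\theta,\qquad
\bz(\theta)=\varrho\sqrt{K/a}\,\Big(\cos\theta,\frac{\sin\theta}{2\tilde v}\Big).
\]
Since $\tilde v>1/2$, the derivative of $|\bz(\theta)|^2$ is a nonzero constant times $K\sin2\theta$. Change variables on each quarter circle and use \eqref{res}. This gives $(D_1)_{j,j}\lesssim e^{-2Bj}$. By positivity, both $|(D_1)_{j,k}|$ and $|\Delta_{j,k}|$ are then $O(w_{j,k})$.

\subparagraph{Information.}
Take $|s|^2=K/b$. Let $\nu=\nu(\theta)=\frac{2(V-v)}{2V+2\gamma-v}\,s_1$, and put
\[
D_2=K\int_0^{2\pi}|\sin2\theta|\,e^{-(a-c)\nu^2/2}\,\Gamma^v_\nu\,d\theta .
\]
Here $\mathcal E_B(\nu)=e^{(a-c)\nu^2/2}$. So Lemma \ref{lth} and \eqref{res} give, as above, $|(D_2)_{j,k}|\lesssim w_{j,k}$.

The coefficient of $s_1$ in $\nu$ lies in $(0,1)$, so $|s-\nu|^2\gtrsim K$. A Gaussian integral in $z$ gives
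\[
I(\Gamma_s;\Gamma_\nu)=\int_0^{2\pi}e^{(b+c)|s-\nu|^2\cos^2\phi}\frac{d\phi}{2\pi}\lesssim K^{-1/2}e^{(b+c)|s-\nu|^2}.
\]
The choice of $\nu$ gives
\[
(b+c)|s-\nu|^2+\tfrac12(a-c)\nu^2+c\operatorname{Re}s^2=b|s|^2=K .
\]
Apply Cauchy--Schwarz in $\theta$ to the integral for $p_\Delta$, against the integral for $p_{D_2}$. We get
\begin{align*}
I(\Delta;D_2)&\lesssim\frac{\tau^2}{K|s|^{2K}}\int_0^{2\pi}e^{c\operatorname{Re}s^2+(a-c)\nu^2/2}I(\Gamma_s;\Gamma_\nu)\,d\theta\\
&\lesssim\tau^2K^{-3/2}\Big(\frac{eb}K\Big)^K=\sqrt K\Big(\frac ba\Big)^K\lesssim\frac1n .
\end{align*}

\subparagraph{Separation.}
We have $\tr(\Gamma_s\Gamma_{s'})=\frac1{2v}e^{-(s-s')^2/4v}$. Hence
\[
\|\Delta\|_2^2=\frac{\tau^2}{2v}\,[s^Ks'^K]\,F(s)F(s')e^{-(s-s')^2/4v}.
\]
Put $s=i\sqrt{K/\ell}\,e^{i\theta}$ and $s'=-i\sqrt{K/\ell}\,e^{i\theta'}$. The coefficient becomes
\[
\Big(\frac\ell K\Big)^K\iint P(\theta)P(\theta')e^{K\psi(\theta,\theta')}\frac{d\theta\,d\theta'}{4\pi^2},
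\]
where $P(\theta)=(1-a^2e^{4i\theta}/\ell^2)(1-b^2e^{4i\theta}/\ell^2)$ and
\[
\psi=e^{i(\theta+\theta')}\Big(1-\Big(1-\frac c\ell\Big)\sin^2\frac{\theta-\theta'}2\Big)-i(\theta+\theta').
\]
On the torus, $\operatorname{Re}\psi<1$ except at $(0,0)$ and $(\pi,\pi)$. The integrand is invariant under translation by $(\pi,\pi)$. Near the origin,
\[
\psi=1-\tfrac12(\theta+\theta')^2-\tfrac14(1-c/\ell)(\theta-\theta')^2+O(|\theta|^3+|\theta'|^3).
\]
Also $P(0)$ is real and nonzero, since $b<\ell<a$. By Laplace's method the double integral is of order $e^K/K$. Thus $\|\Delta\|_2^2\asymp K(\ell/a)^K$.

This quantity is much larger than $1/n$, because $\omega<1$. Lemma \ref{ltwo} with $D=D_1+D_2$ finishes the proof. \qed

\subsection{Proof of Proposition \ref{pL3}}

Put $\sigma=N^{(1-r)/2}\ge1$, $L=\sigma\sqrt N=N^{1-r/2}$ and $v=\eps L$, where $\eps$ is a small constant. Let $S$ be a Schwartz function with $\|S\|_2=1$ whose Fourier transform is supported in $[-1,1]$. Define
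\[
\psi^0_u(x)=e^{-x^2/2v+iux},\qquad\psi_u(x)=\sqrt\sigma\,S(\sigma x)\,\psi_u^0(x).
\]
Then $\psi_u$ is a superposition of the $\psi^0_{u+y}$, $|y|\le\sigma$, with a density that is $O(\sigma^{-1/2})$.

\subparagraph{Fock coefficients.}
We claim that, given $C_1$, for $\eps$ small enough and $\sqrt N/2\le|u|\le2\sqrt N$,
\begin{equation}\label{fock}
|\langle j|\psi_u\rangle|\lesssim L^{-1/2}\exp(-C_1|2j-u^2|/L).
\end{equation}
Let $\bz=(q,p)$, $g=|\sqrt{2j}-|\bz||$ and $g'=(|p-u|-\sigma)_+$. Splitting the integral at $|x|=|q|/2$ gives $|\langle\Psi_\bz|\psi_u\rangle|\lesssim\sigma^{-1/2}(1+|q|)^{-6}e^{-q^2/8v}$. The superposition gives $|\langle\Psi_\bz|\psi_u\rangle|\lesssim\sigma^{-1/2}e^{-g'^2/4}$. Stirling's formula gives $|\langle j|\Psi_\bz\rangle|\lesssim(1+j)^{-1/4}e^{-g^2/4}$. Taking the geometric mean of the first two bounds and inserting the resolution of the identity, we get
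\[
|\langle j|\psi_u\rangle|\lesssim\sigma^{-1/2}(1+j)^{-1/4}\int(1+|q|)^{-3}\exp\Big(-\frac{g^2}4-\frac{q^2}{16v}-\frac{g'^2}8\Big)d\bz .
\]
The triangle inequality shows that
\[
|2j-u^2|\le3g^2+2q^2+2(p-u)^2+2|u|(g+|p-u|).
\]
Since $\sigma^2\le L$ and $|u|\le|u|\sigma\le2L$, for small $\eps$ and large $n$ this implies
\[
(C_1+1)|2j-u^2|/L\le C+g^2/8+q^2/16v+g'^2/8 .
\]
Moreover $\int e^{-g^2/8}dp\lesssim1+|q|$, because $0\le|\bz|-|p|\le|q|$. Therefore
\[
|\langle j|\psi_u\rangle|\lesssim\sigma^{-1/2}(1+j)^{-1/4}e^{-(C_1+1)|2j-u^2|/L}.
\]
For $j\ge N/16$ the prefactor is $O(L^{-1/2})$. For smaller $j$ the spare exponential factor is at most $e^{-N^{r/2}/8}\lesssim N^{-1/4}$. This proves \eqref{fock}, which we use with $C_1=B+1$.

\subparagraph{The perturbation.}
Let $u_*=\sqrt{N+C_2L}$, with $C_2$ chosen below. For integers $0\le m\le N^{r/4}$ put $u_m=u_*+4m\sigma$ and $u'_m=u_*-4m\sigma$. Note that $u_m-u'_m\le8\sqrt L$. Define
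\[
f_m=\sqrt L\,e^{-Bu_m^r/2}\psi_{u_m},\qquad f'_m=\sqrt L\,e^{-B(u'_m)^r/2}\psi_{-u'_m},
\]
\[
\Delta=\sum_m\big(\dy{f_m}{f'_m}+\dy{f'_m}{f_m}\big),\qquad
D=\bar D+\sum_m\big(\dy{f_m}{f_m}+\dy{f'_m}{f'_m}\big).
\]
Clearly $-D\le\Delta\le D$.

Each rank-one term involves a pair $u,u'\in\{u_m,u_m'\}$. Put $M=(u^2+u'^2)/2$. Taylor's formula gives
\[
(u^r+u'^r)/2=M^{r/2}+O(N^{r/2-2}NL)=M^{r/2}+O(1).
\]
By \eqref{fock} and \eqref{tangent}, the $(j,k)$ entry of this term is $O(w_{j,k}e^{-|2j-u^2|/L})$. The numbers $u_m^2$ are at least $L$ apart, and so are the $(u_m')^2$. Summing over $m$ gives $|D_{j,k}|+|\Delta_{j,k}|\lesssim w_{j,k}$.

We have $\|\psi_u\|_2\to1$. The superposition gives $|\langle\psi_u|\psi_{u'}\rangle|\le N^Ce^{-v\sigma^2}$ whenever $|u-u'|\ge4\sigma$. The Gram matrix of the rank-one operators in $\Delta$, after normalization, therefore tends to the identity in norm. Since $u_m^r+(u'_m)^r\le2u_*^r=2N^{r/2}+O(1)$,
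\[
\|\Delta\|_2^2\gtrsim N^{r/4}L^2e^{-2BN^{r/2}}=N^{2-3r/4}e^{-2BN^{r/2}}.
\]

\subparagraph{Information.}
The operator $\Delta$ is a superposition, of total mass at most $N^C$, of operators $A=\dy{\psi^0_u}{\psi^0_{-u'}}$ and their adjoints. Here $T=u+u'$ satisfies $|T-2u_*|\le2\sigma$, and $\mu=(u-u')/2=O(\sqrt L)$. The Wigner function of $A$ is $e^{-q^2/v+iTq}\varphi_{1/2v}(p-\mu)$. Hence
\[
p_A(z,\phi)=\int e^{-q^2/v+iTq}\,\varphi_{2\gamma+\sin^2(\phi)/2v}(z-q\cos\phi-\mu\sin\phi)\,dq .
\]
Shift $q$ to $q+2i\gamma T$. This bounds $|p_A|$ by $\sqrt{\pi v}\exp(-\gamma T^2+4\gamma^2T^2/v)$ times a Gaussian density with mean $O(\sqrt L)$ and variance in $[2\gamma,CL]$.

Since $r\le1$, Lemma \ref{lenv} gives $\bar p(z)\gtrsim e^{-B|z|}$. Also $T^2/v=O(N^{r/2})=O(L)$ and $u_*\sigma=O(L)$. By Minkowski's inequality,
\[
I(\Delta;D)\le I(\Delta;\bar D)\le\exp(-8\gamma u_*^2+CL)=n^{-1}e^{(C-8\gamma C_2)L},
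\]
where $C$ does not depend on $C_2$ once $n$ is large. Take $C_2=C/8\gamma$ and apply Lemma \ref{ltwo}. \qed

\end{document}
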